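\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\bT}{\bar T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\BB}{\mathbf B}
\newcommand{\wa}{\mathbf a}
\newcommand{\wb}{\mathbf b}
\newcommand{\wpat}{\mathbf p}
\newcommand{\wx}{\mathbf x}
\newcommand{\wy}{\mathbf y}
\newcommand{\wz}{\mathbf z}
\newcommand{\hX}{\widehat X}
\newcommand{\spe}[1]{^{\langle #1\rangle}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Th}{\operatorname{Th}}

\begin{document}

\title[Antichains of Mal'cev clones]{Mal'cev clones on a finite set are well-quasi-ordered}
\author{Claude}
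\date{Autonomous unpublished manuscript}

\begin{abstract}
Aichinger, Mayr, and McKenzie proved that the clones on a finite set that contain a Mal'cev operation satisfy the descending chain condition. Whether they can form an infinite antichain remained open. We prove that they cannot. The same holds for clonoids into any finite algebra with an edge term, and for the subvarieties of the variety generated by such an algebra. The method has a parallel in the Krull filtration of unstable modules over the Steenrod algebra, where Lannes' $T$-functor turns a finitely generated module into a finite amount of data that detects all of its nonzero submodules. We construct an operation on clonoids that does the same job.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{clone} on a finite set $A$ is a set of finitary operations on $A$ that contains the projections and is closed under composition. Clones classify the algebras on $A$ up to term equivalence. Once $|A|\geq 3$, the lattice of clones contains a copy of the power set of $\mathbb N$ \cite{YM}.

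The situation is better for \emph{Mal'cev clones}, those containing an operation $m$ with
$$ m(x,y,y)=x=m(y,y,x).$$
These include the clones of all finite groups, rings, modules and quasigroups, with any further operations added. There are finitely many Mal'cev clones when $|A|\leq 3$ \cite{Bu1}, and infinitely many when $|A|\geq 4$ \cite{Id}. Extending work of Aichinger \cite{Ai}, Aichinger, Mayr, and McKenzie \cite{AMM} showed that they always satisfy the descending chain condition, and hence are countable in number.

That theorem leaves open whether there can be an infinite antichain of Mal'cev clones on a finite set. To our knowledge, the answer has been available only for sublattices that can be listed explicitly, as in \cite{Bu2,Kr,CL}. Here we settle the question in general.

\subsection{Antichains of clones and clonoids}

A poset is \emph{well-quasi-ordered} if every infinite sequence $x_1,x_2,\dots$ in it has $x_i\leq x_j$ for some $i<j$. Equivalently, it has no infinite descending chain and no infinite antichain.

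For $k\geq2$, a \emph{$k$-edge operation} \cite{BIM} is a $(k+1)$-ary operation $e$ such that
$$ e(y,y,x,x,\dots,x)=e(y,x,y,x,\dots,x)=x,$$
and $e(x,\dots,x,y,x,\dots,x)=x$ whenever the single $y$ is in a position $\geq4$. A $2$-edge operation is a Mal'cev operation with its first two variables exchanged.

\begin{thm}\label{clone thm}
Let $A$ be a finite set and $k\geq 2$. The clones on $A$ that contain a $k$-edge operation are well-quasi-ordered by inclusion. In particular, there is no infinite antichain of Mal'cev clones on $A$.
\end{thm}

We prove this in the wider setting introduced by Aichinger and Mayr \cite{AM}. Write $[n]=\{1,\dots,n\}$, and regard $\wb\in X^n$ as a function $[n]\to X$. Given $f:X^m\to B$ and $\pi:[m]\to[n]$, the \emph{minor} $f^\pi:X^n\to B$ is defined by $f^\pi(\wb)=f(\wb\circ\pi)$. If $\BB$ is an algebra with underlying set $B$, a \emph{clonoid} $C$ from $X$ to $\BB$ is a sequence of subuniverses $C_n\subseteq \BB^{X^n}$, $n\geq1$, that is closed under minors.

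\begin{thm}\label{main thm}
Let $X$ be a nonempty finite set, and let $\BB$ be a finite algebra with an edge term. The clonoids from $X$ to $\BB$ are well-quasi-ordered by inclusion.
\end{thm}

The descending chain condition in this theorem is due to \cite{AM}. The absence of infinite antichains is what is new.

\begin{rem}
The proofs in \cite{Ai,AMM,AM} attach to a clonoid some sets of words, and show that \emph{nested} clonoids with the same sets are equal. An inclusion between the sets of words does not imply an inclusion between the clonoids, so this does not control antichains. The same gap appears in commutative algebra. Antichains of monomial ideals are finite \cite{Ma}, but the irreducible forms in $\F_p[x,y]$ generate an infinite antichain of homogeneous ideals.
\end{rem}

\subsection{A parallel: the Krull filtration of $\U$}

Our approach has a parallel in Kuhn's account \cite{Ku} of the Krull filtration $\U_0\subset\U_1\subset\cdots$ of the category $\U$ of unstable modules over the mod $p$ Steenrod algebra. Let $\bT$ be the reduced form of Lannes' functor. Schwartz's theorem \cite{Sch}, reproved in \cite{Ku}, says that $M\in\U_n$ exactly when $\bT^{n+1}M=0$. Kuhn encodes the layers of a module by
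$$\sigma_nM=\bT^nk_nM,$$
where $k_nM$ is the largest submodule of $M$ in $\U_n$.

The point we use is the following. A finitely generated module $M$ is usually infinite, but $\sigma_*M$ is finite, and it detects every nonzero submodule of $M$. Together with a compactness argument, this gives a first result on antichains.

\begin{thm}\label{U thm}
The submodules of a finitely generated unstable module are well-quasi-ordered by reverse inclusion.
\end{thm}

Theorem \ref{main thm} will be proved by the same argument, once we have a substitute for Lannes' functor.

\subsection{A $T$-functor for clonoids}

Let $d=|X|$, and call the elements of $Z=X^d$ \emph{syllables}. Let $\hX$ be the finite set of nonempty sequences of distinct syllables. For $N\geq 1$, let
$$\rho:Z^N\to\hX$$
delete all but the first occurrence of each syllable. A function $h:\hX^r\to B$ then determines, for every $N$, a function on $(Z^N)^r=X^{dNr}$:
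$$ h\spe N(\wy_1,\dots,\wy_r)=h(\rho\wy_1,\dots,\rho\wy_r).$$

\begin{defn}
Let $C$ be a clonoid from $X$ to $\BB$. Define
$$ (TC)_r=\{h:\hX^r\to B \mid h\spe N\in C\text{ for all }N\}.$$
Let $\kappa_rC\subseteq C$ be the clonoid generated by the functions $h\spe N$ with $h\in (TC)_r$ and $N\geq1$.
\end{defn}

Then $TC$ is itself a clonoid, from $\hX$ to $\BB$, and $\kappa_1C\subseteq\kappa_2C\subseteq\cdots$ is a filtration of $C$ whose $r$th stage is determined by the finite set $(TC)_r$. Our main structural result is that this filtration is finite.

\begin{thm}\label{gen thm}
If $\BB$ is a finite algebra with an edge term, then every clonoid $C$ from $X$ to $\BB$ equals $\kappa_rC$ for some $r$.
\end{thm}

Clonoids need not be finitely generated (see Example \ref{Boolean ex}). The theorem says that they are always generated by finitely many self-similar families of functions.

\begin{rem}
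Theorem \ref{gen thm} is the counterpart of the fact that a finitely generated unstable module has $M=k_nM$ for some $n$. The $r$ blocks of variables in $h\spe N$ play the part of the factors in Kuhn's generators $\Sigma^sF(1)^{\otimes r}$, with identification of variables in place of the Frobenius. We do not claim that $\kappa_*$ is a Krull filtration in Gabriel's sense.

The proof uses the forks and the ordering of words from \cite{Ai,AMM}. It also uses Ramsey's method to make functions regular, in the manner of the canonical functions of Bodirsky, Pinsker, and Tsankov \cite{BPT}.
\end{rem}

\subsection{Varieties and generic representations}

Aichinger and Mayr \cite{AM} proved the ascending chain condition for the subvarieties of a finitely generated variety with an edge term. We can add the following.

\begin{cor}\label{variety cor}
The variety generated by a finite algebra with an edge term has no infinite antichain of subvarieties. In particular, this holds for every finitely generated congruence permutable variety.
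\end{cor}

Putman, Sam, and Snowden \cite{PS,SS} proved the ascending chain condition for the subfunctors of a finitely generated generic representation. This too can be sharpened.

\begin{cor}\label{functor cor}
Let $F$ be a finitely generated functor from finite dimensional $\F_q$-vector spaces to $\F_q$-vector spaces. The subfunctors of $F$ are well-quasi-ordered by reverse inclusion.
\end{cor}

This should be distinguished from the theorem of Blatter, Draisma, and Rupniewski \cite{BDR}, which well-quasi-orders the \emph{elements} of a polynomial functor.

\subsection{Organization of the paper}
Sections \ref{word section} and \ref{clonoid section} collect background on words and on clonoids. Section \ref{U section} contains the compactness argument and the proof of Theorem \ref{U thm}. The properties of $T$ are established in \S\ref{T section}, and Theorems \ref{gen thm} and \ref{main thm} are proved in \S\ref{proof section}. Consequences and examples are in \S\ref{last section}.

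\section{Background: words}\label{word section}

A \emph{down-set} of a poset is a subset closed under passing to smaller elements. The down-sets of a well-quasi-ordered set satisfy the descending chain condition.

\subsection{Rigid surjections}

A surjection $\pi:[m]\to[n]$ is \emph{rigid} if
$$\min\pi^{-1}(1)<\min\pi^{-1}(2)<\dots<\min\pi^{-1}(n).$$
Composites of rigid surjections are rigid, and a rigid surjection $[m]\to[n]$ exists whenever $m\geq n$. We need the dual Ramsey theorem.

\begin{thm}[Graham--Rothschild \cite{GR}]\label{GR thm}
Given $1\leq t\leq n$ and a finite set $\Gamma$, there is an $N\geq n$ with the following property. For every $\Gamma$-coloring of the rigid surjections $[N]\to[t]$, there is a rigid surjection $\theta:[N]\to[n]$ such that the composites $\sigma\circ\theta$, with $\sigma:[n]\to[t]$ a rigid surjection, all have the same color.
\end{thm}

\subsection{Subwords}

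Let $\Sigma^*$ be the set of words in a finite alphabet $\Sigma$, with empty word $\epsilon$. A \emph{subword} of a word is obtained by deleting any of its letters.

\begin{thm}\label{subword thm}
{\bf (a)} \cite{Hi} The subword relation well-quasi-orders $\Sigma^*$.

\noindent{\bf (b)} \cite{Ju,ACBJ} A subset of $\Sigma^*$ closed under subwords is a finite union of products $P_1P_2\cdots P_r$, in which each factor is either $\{\epsilon,s\}$ with $s\in\Sigma$, or $Y^*$ with $\emptyset\neq Y\subseteq\Sigma$.
\end{thm}

\subsection{Patterns}

For nonempty words $\wa,\wb$ over $X$, write $\wa\preceq\wb$ if $\wb=\wa\circ\pi$ for some rigid surjection $\pi$. This is a partial order, and comparable words use the same set of letters.

A \emph{pattern of length $r$} is a sequence $\wpat=(p_1,\dots,p_r)$ in the disjoint union $X\sqcup Z$. For $N\geq1$, let $\wpat(N)$ be the word over $X$ obtained by writing the entries in order, each letter once and each syllable $N$ times in succession.

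\begin{lem}\label{pattern lem}
{\bf (a)} \cite{AMM} The relation $\preceq$ is a well-quasi-order.

\noindent{\bf (b)} For each down-set $W$ of $\preceq$ there is a finite set of patterns with the following two properties. If $\wpat$ is one of them, then $\wpat(N)\in W$ for all $N$. If $\wa\in W$, then one of them satisfies $\wa\preceq\wpat(N)$ for all large $N$.
\end{lem}

\begin{proof}
Let $\Sigma$ consist of the letters of $X$ and a primed copy of each. Let $\wa^\#\in\Sigma^*$ be obtained from $\wa$ by priming the first occurrence of each letter. We first observe:

\smallskip
$(*)$ \emph{If $u$ is a subword of $\wb^\#$ that retains all of its primed letters, then $u=\wa^\#$ for some $\wa\preceq\wb$.}
\smallskip

Indeed, let $\wa$ be $u$ with the primes erased. Then $\wa^\#=u$. Send each retained position of $\wb$ to the corresponding position of $\wa$. Send each deleted position to the position in $\wa$ of the primed occurrence of the same letter. That occurrence lies to the left of the deleted position, so we obtain a rigid surjection $\pi$ with $\wb=\wa\circ\pi$.

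For (a), pass to a subsequence of words that use the same set of letters, and apply Theorem \ref{subword thm}(a) and $(*)$.

For (b), we may assume that all words in $W$ use the same set of letters $S$. Let $W'$ be the set of subwords of the words $\wa^\#$, $\wa\in W$. Decompose $W'$ as in Theorem \ref{subword thm}(b), and let $P$ be one of the products that contains some $\wa^\#$ with $\wa\in W$.

A primed letter occurs at most once in a word of $W'$, so no factor $Y^*$ of $P$ involves a primed letter. For each such factor, choose a syllable $w_Y\in X^d$ whose set of letters is $Y$. Let $u(N)\in P$ be the word obtained by taking $s$ from each factor $\{\epsilon,s\}$ and $w_Y^N$ from each factor $Y^*$. Erasing the primes from $u(N)$ gives $\wpat(N)$, for a pattern $\wpat$ independent of $N$.

The word $u(N)$ lies in $W'$ and contains the primed copy of every letter of $S$. By $(*)$, $u(N)=\wpat(N)^\#$ and $\wpat(N)\in W$. Every word of $P$ is a subword of $u(N)$ for all large $N$. So if $\wa\in W$ and $\wa^\#\in P$, then $(*)$ gives $\wa\preceq\wpat(N)$ for all large $N$.
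\end{proof}

\section{Background: clonoids}\label{clonoid section}

The results of this section are from \cite{AMM,AM}. We include the short proofs, since we use the constructions in them. Throughout, $\BB$ is a finite algebra with a $k$-edge term.

\subsection{Forks}

A pair $\alpha\in B^2$ is a \emph{fork} of $F\subseteq B^m$ at the coordinate $i$ if $\alpha=(u_i,v_i)$ for some $u,v\in F$ that agree in all coordinates before $i$.

\begin{thm}[\cite{BIM}; see also {\cite[\S4]{AMM}}]\label{fork thm}
Let $F\subseteq G$ be subuniverses of $\BB^m$. Suppose that they have the same projection to every set of at most $k$ coordinates, and the same forks at every coordinate. Then $F=G$.
\end{thm}

For a Mal'cev term $m$ this is easy. Suppose that $f\in F$ agrees with $g\in G$ before the coordinate $i$, and let $u,v\in F$ witness the fork $(f_i,g_i)$. Then $m(f,u,v)\in F$ agrees with $g$ up to and including $i$.

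Fix a linear order on $X$, and order each $X^n$ lexicographically. For a clonoid $C$ and $\alpha\in B^2$, let $W(C,\alpha)$ be the set of words $\wa$ at which $\alpha$ is a fork of $C$. Explicitly, $\wa\in X^n$ lies in $W(C,\alpha)$ if there are $f,f'\in C_n$ with
$$ (f(\wa),f'(\wa))=\alpha \quad\text{and}\quad f(\wb)=f'(\wb)\text{ for all }\wb<\wa.$$
We say that $(f,f')$ \emph{witnesses $\alpha$ at $\wa$}.

\begin{lem}\label{down lem}
Let $\pi$ be a rigid surjection. If $(f,f')$ witnesses $\alpha$ at $\wa\circ\pi$, then $(f^\pi,f'^\pi)$ witnesses $\alpha$ at $\wa$. Thus $W(C,\alpha)$ is a down-set for $\preceq$.
\end{lem}

\begin{proof}
If $\wb$ and $\wa$ first differ at position $i$, then by rigidity $\wb\circ\pi$ and $\wa\circ\pi$ first differ at position $\min\pi^{-1}(i)$. So $\wb<\wa$ implies $\wb\circ\pi<\wa\circ\pi$.
\end{proof}

\begin{lem}\label{equal lem}
Let $C'\subseteq C$ be clonoids that agree in arity $d^k$. If $W(C',\alpha)=W(C,\alpha)$ for all $\alpha\in B^2$, then $C'=C$.
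\end{lem}

\begin{proof}
We apply Theorem \ref{fork thm} to $C'_n\subseteq C_n$. Only the projections need checking. Let $f\in C_n$ and $\wa_1,\dots,\wa_k\in X^n$. Identify $X^k$ with $[d^k]$, let $\pi=(\wa_1,\dots,\wa_k):[n]\to[d^k]$, and choose $\tau:[d^k]\to[n]$ with $\pi\tau\pi=\pi$. Then $f^\pi\in C'$, so $(f^\pi)^\tau\in C'_n$. Its value at $\wa_j$ is $f(\wa_j\circ\tau\circ\pi)=f(\wa_j)$.
\end{proof}

\subsection{The descending chain condition}

\begin{prop}\label{dcc prop}
The clonoids from $X$ to $\BB$ satisfy the descending chain condition. Consequently, for each clonoid $D$ there is an $m$ such that every clonoid $D'$ with $D'_m\subseteq D_m$ is contained in $D$.
\end{prop}

\begin{proof}
Along a descending chain, the finite set $C_{d^k}$ stabilizes. So does each of the finitely many down-sets $W(C,\alpha)$, by Lemma \ref{pattern lem}(a). The chain then stabilizes by Lemma \ref{equal lem}.

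Let $D^{[m]}$ consist of the functions all of whose $m$-ary minors lie in $D$. These clonoids form a descending chain with intersection $D$, so $D=D^{[m]}$ for some $m$. If $D'_m\subseteq D_m$, then $D'\subseteq D^{[m]}$.
\end{proof}

\section{Proof of Theorem \ref{U thm}}\label{U section}

We first isolate the argument shared by Theorems \ref{U thm} and \ref{main thm}.

Fix finite sets $E_0,E_1,\dots$. A \emph{graded subset} is a sequence $D=(D_m)$ with $D_m\subseteq E_m$. A family $\mathcal L$ of graded subsets is \emph{closed} if it contains each $D$ that, for every $m$, agrees through degree $m$ with some member of $\mathcal L$.

\begin{lem}\label{compact lem}
Let $\mathcal P$ be a poset, $\mathcal L$ a closed family, and $\Theta:\mathcal P\to\mathcal L$ a function. Assume the following.

\noindent{\bf (i)} For each $D\in\mathcal L$ there is an $m$ such that every member of $\mathcal L$ that agrees with $D$ through degree $m$ is contained in $D$.

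\noindent{\bf (ii)} For each $C\in\mathcal P$ there is an $r$ such that $C\leq C'$ whenever $\Theta C\subseteq \Theta C'$ through degree $r$.

\noindent Then $\mathcal P$ is well-quasi-ordered.
\end{lem}

\begin{proof}
Let $C^1,C^2,\dots$ be a sequence in $\mathcal P$. As the sets $E_m$ are finite, we may pass to a subsequence along which each $(\Theta C^j)_m$ is eventually constant, with value $D_m$. Then $D\in\mathcal L$. By (i), $\Theta C^i\subseteq D$ for all large $i$. Fix such an $i$, and choose $r$ for $C^i$ as in (ii). For large $j>i$, $\Theta C^j$ agrees with $D$ through degree $r$, and so contains $\Theta C^i$ through degree $r$. Hence $C^i\leq C^j$.
\end{proof}

We use these facts about $\U$, for which see \cite{Sch,Ku}. The functor $\bT$ is exact and preserves finite generation. A finitely generated unstable module is Noetherian, is finite in each degree, and lies in some $\U_n$. The category $\U_0$ consists of the locally finite modules, and $\U_n$ is the kernel of $\bT^{n+1}$.

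\begin{lem}\label{detect lem}
Let $Q\in\U_n$ be finitely generated. There is an $r$ such that, for every nonzero submodule $L\subseteq Q$, one of the modules $L,\bT L,\dots,\bT^nL$ is nonzero in some degree $\leq r$.
\end{lem}

\begin{proof}
Each $\sigma_tQ=\bT^tk_tQ$ is finitely generated and killed by $\bT$, and is therefore finite. Choose $r$ so that $\sigma_0Q,\dots,\sigma_nQ$ vanish above degree $r$. Given $L\neq0$, let $t$ be least with $L\in\U_t$. Then $L\subseteq k_tQ$, and $0\neq\bT^tL\subseteq\sigma_tQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{U thm}]
Let $M\in\U_n$ be finitely generated. For $N\subseteq M$, put $\widehat N=\bigoplus_{t=0}^n\bT^tN$. This is a submodule of the finitely generated module $\widehat M$.

Let $E_m$ be the degree $m$ part of $\widehat M$, and let $\mathcal L$ be the closed family of set-theoretic complements of submodules of $\widehat M$. Order the submodules of $M$ by reverse inclusion, and let $\Theta N$ be the complement of $\widehat N$.

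Condition (i) holds because every submodule of $\widehat M$ is finitely generated. For (ii), choose $r$ by applying Lemma \ref{detect lem} to $M/N$. Suppose that $\widehat{N'}\subseteq\widehat N$ through degree $r$, and let $L=(N'+N)/N$. By exactness, $\bT^tL$ vanishes through degree $r$ for all $t\leq n$. So $L=0$, and $N'\subseteq N$.
\end{proof}

\section{Properties of the $T$-functor for clonoids}\label{T section}

The basic property of $\rho$ is that
\begin{equation}\label{rho eq}
\rho(\wy\circ\pi)=\rho(\wy)\quad\text{for every rigid surjection }\pi.
\end{equation}
Let $\eta:\hX\to X$ take the first letter of the first syllable. We note also that a function and the result of adding dummy variables to it are minors of each other.

Let $C$ and $C'$ be clonoids from $X$ to $\BB$. \medskip

\noindent{\bf (a)} \ $TC$ is a clonoid from $\hX$ to $\BB$.

\begin{proof}
The map $h\mapsto h\spe N$ is a homomorphism between powers of $\BB$, so $(TC)_r$ is a subuniverse. For $\tau:[r]\to[s]$, the function $(h^\tau)\spe N$ is the minor of $h\spe N$ obtained by applying $\tau$ to whole blocks of variables.
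\end{proof}

\noindent{\bf (b)} \ If $h\spe N\in C$ for infinitely many $N$, then $h\in TC$.

\begin{proof}
For $n\leq N$, choose a rigid surjection $\pi:[N]\to[n]$. By \eqref{rho eq},
$$h\spe n(\wy_1,\dots,\wy_r)=h\spe N(\wy_1\circ\pi,\dots,\wy_r\circ\pi),$$
so $h\spe n$ is a minor of $h\spe N$.
\end{proof}

\noindent{\bf (c)} \ $C_r\subseteq\kappa_rC\subseteq\kappa_{r+1}C$.

\begin{proof}
For $f\in C_r$, let $h(\xi_1,\dots,\xi_r)=f(\eta\xi_1,\dots,\eta\xi_r)$. Each $h\spe N$ is $f$ with dummy variables added. So $h\in (TC)_r$ and $f\in\kappa_rC$. For the second inclusion, add a dummy variable to the members of $(TC)_r$.
\end{proof}

\noindent{\bf (d)} \ If $(TC)_r\subseteq(TC')_r$, then $\kappa_rC\subseteq C'$.

\begin{proof}
The generators of $\kappa_rC$ lie in $C'$ by the definition of $TC'$.
\end{proof}

The last property says that any function of sufficiently long blocks has a minor of the form $h\spe n$.

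\begin{lem}\label{ramsey lem}
Let $\Gamma$ be a finite set, $l\geq0$, and $n\geq|Z|$. For all sufficiently large $N$ the following holds. Given $F:(Z^N)^l\to\Gamma$, there are rigid surjections $\pi_1,\dots,\pi_l:[N]\to[n]$ and a function $H:\hX^l\to\Gamma$ such that
$$F(\wy_1\circ\pi_1,\dots,\wy_l\circ\pi_l)=H(\rho\wy_1,\dots,\rho\wy_l)\quad\text{for all }\wy_1,\dots,\wy_l\in Z^n.$$
\end{lem}

\begin{proof}
If $N$ works then so does any larger $N'$, by composing with a rigid surjection $[N']\to[N]$. The case $l=0$ is trivial.

Suppose that $l=1$, and put $z=|Z|$. Let $n_0=n$. For $t=1,\dots,z$, let $n_t$ be the number given by Theorem \ref{GR thm} for $t\leq n_{t-1}$ and the color set $\Gamma^{Z^t}$. Take $N=n_z$ and $F_z=F$.

We work down from $t=z$ to $t=1$. Given $F_t:Z^{n_t}\to\Gamma$, color a rigid surjection $\sigma:[n_t]\to[t]$ by the function $\wz\mapsto F_t(\wz\circ\sigma)$ on $Z^t$. Let $\theta_t:[n_t]\to[n_{t-1}]$ be as in Theorem \ref{GR thm}, and put $F_{t-1}(\wy)=F_t(\wy\circ\theta_t)$.

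A sequence $\wy\in Z^{n_{t-1}}$ with exactly $t$ distinct syllables can be written as $(\rho\wy)\circ\sigma$ with $\sigma:[n_{t-1}]\to[t]$ rigid. So on such sequences $F_{t-1}$ depends only on $\rho\wy$. By \eqref{rho eq}, the functions $F_{t-2},\dots,F_0$ inherit this property. Hence $F_0$ factors through $\rho$, and $\pi_1=\theta_1\circ\dots\circ\theta_z$ is as required.

Now let $l>1$. By induction, choose $N'$ that works for $l-1$ blocks and the set $\Gamma^{\hX}$. Then choose $N\geq N'$ that works for one block and the set of functions $(Z^{N'})^{l-1}\to\Gamma$. Fix a rigid surjection $\theta:[N]\to[N']$, and consider
$$F(\wy_1\circ\theta,\dots,\wy_{l-1}\circ\theta,\wy_l).$$
Regarded as a function of $\wy_l$, this yields $\pi_l$ and a function $(Z^{N'})^{l-1}\to\Gamma^{\hX}$. The latter yields $\pi_1',\dots,\pi'_{l-1}$ and $H$. Put $\pi_i=\pi_i'\circ\theta$ for $i<l$.
\end{proof}

\section{Proofs of Theorems \ref{gen thm} and \ref{main thm}}\label{proof section}

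The main step is to show that a fork occurring all along a pattern is detected by $T$.

\begin{prop}\label{key prop}
Let $\wpat$ be a pattern of length $r$, and suppose that $\wpat(N)\in W(C,\alpha)$ for all $N$. Then $\wpat(n)\in W(\kappa_rC,\alpha)$ for infinitely many $n$.
\end{prop}

\begin{proof}
Write $[r]=I\sqcup J$, where $I$ indexes the syllables of $\wpat$ and $J$ its letters. The positions of the word $\wpat(N)$ are the elements $j\in J$ and the triples $(i,t,u)\in I\times[N]\times[d]$. They are ordered first by the index in $[r]$, then by $t$, then by $u$. Accordingly, we identify the words of the same length as $\wpat(N)$ with the elements $(\wx,(\wy_i)_{i\in I})$ of $X^J\times(Z^N)^I$.

Fix $n\geq|Z|$. Choose $N$ as in Lemma \ref{ramsey lem}, for $l=|I|$ and $\Gamma=(B^2)^{X^J}$. Let $f,f'\in C$ witness $\alpha$ at $\wpat(N)$, and regard the pair $(f,f')$ as a function $(Z^N)^I\to\Gamma$. The lemma gives rigid surjections $\pi_i:[N]\to[n]$ for $i\in I$, and functions $g,g':X^J\times\hX^I\to B$, with
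\begin{equation}\label{canon eq}
f(\wx,(\wy_i\circ\pi_i))=g(\wx,(\rho\wy_i)),\qquad f'(\wx,(\wy_i\circ\pi_i))=g'(\wx,(\rho\wy_i)).
\end{equation}

Define a map $\Pi$ from the positions of $\wpat(N)$ to those of $\wpat(n)$ by
$$\Pi(j)=j,\qquad \Pi(i,t,u)=(i,\pi_i(t),u).$$
The least preimage of $(i,s,u)$ is $(i,\min\pi_i^{-1}(s),u)$, so $\Pi$ is a rigid surjection. The letter in position $(i,t,u)$ is the $u$th letter of $p_i$, whatever $t$ is, so $\wpat(n)\circ\Pi=\wpat(N)$. By Lemma \ref{down lem}, $(f^\Pi,f'^\Pi)$ witnesses $\alpha$ at $\wpat(n)$. The left sides in \eqref{canon eq} are exactly $f^\Pi$ and $f'^\Pi$.

Define $h:\hX^r\to B$ by
$$h(\xi_1,\dots,\xi_r)=g((\eta\xi_j)_{j\in J},(\xi_i)_{i\in I}),$$
and define $h'$ from $g'$ in the same way. By \eqref{canon eq}, $h\spe n$ and $h'\spe n$ are $f^\Pi$ and $f'^\Pi$ with dummy variables added. In particular, they lie in $C$.

The pair $(h,h')$ depends on $n$, but there are only finitely many pairs of functions $\hX^r\to B$. So one pair arises for infinitely many $n$, and by property (b) both of its members lie in $(TC)_r$. For each of these $n$, the witnesses $f^\Pi$ and $f'^\Pi$ are minors of $h\spe n$ and $h'\spe n$, and so lie in $\kappa_rC$.
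\end{proof}

\begin{proof}[Proof of Theorem \ref{gen thm}]
Let $\BB$ have a $k$-edge term. For each $\alpha\in B^2$, apply Lemma \ref{pattern lem}(b) to the down-set $W(C,\alpha)$. This gives finitely many patterns in all. Choose $r\geq d^k$ at least as large as all of their lengths.

Let $\wa\in W(C,\alpha)$. One of the patterns $\wpat$ chosen for $\alpha$ has $\wa\preceq\wpat(n)$ for all large $n$. By Proposition \ref{key prop} and property (c), $\wpat(n)\in W(\kappa_rC,\alpha)$ for some such $n$. Since $W(\kappa_rC,\alpha)$ is a down-set, it contains $\wa$.

Thus $W(\kappa_rC,\alpha)=W(C,\alpha)$ for every $\alpha$. By (c), $\kappa_rC$ and $C$ also agree in arity $d^k$. Lemma \ref{equal lem} gives $\kappa_rC=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
We apply Lemma \ref{compact lem} to the poset of clonoids from $X$ to $\BB$. Let $E_0=\emptyset$, and for $m\geq1$ let $E_m$ be the finite set of functions $\hX^m\to B$. Let $\mathcal L$ be the family of all clonoids from $\hX$ to $\BB$. It is closed, because each condition in the definition of a clonoid involves at most two arities. By property (a) we may take $\Theta=T$.

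Condition (i) is Proposition \ref{dcc prop}, applied to the finite set $\hX$. For (ii), choose $r$ with $C=\kappa_rC$ by Theorem \ref{gen thm}, and use property (d).
\end{proof}

\section{Consequences and examples}\label{last section}

\begin{proof}[Proof of Theorem \ref{clone thm}]
A clone on $A$ containing the $k$-edge operation $e$ is a clonoid from $A$ to the algebra $(A,e)$. There are only finitely many $k$-edge operations on $A$, so any infinite sequence of the clones in question has an infinite subsequence with one in common. Now apply Theorem \ref{main thm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{variety cor}]
We use a construction from \cite{AM}. Let $\mathbf A$ be the given algebra. For a subvariety $\mathcal W$ of the variety it generates, let $\Th(\mathcal W)$ consist of the functions $(s^{\mathbf A},t^{\mathbf A}):A^n\to A^2$, where $s\approx t$ is an identity of $\mathcal W$ in $n$ variables. This is a clonoid from $A$ to $\mathbf A^2$, and $\mathbf A^2$ has an edge term.

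Suppose that $\Th(\mathcal W)\subseteq\Th(\mathcal W')$, and let $s\approx t$ hold in $\mathcal W$. Then some identity $s'\approx t'$ of $\mathcal W'$ has $s'^{\mathbf A}=s^{\mathbf A}$ and $t'^{\mathbf A}=t^{\mathbf A}$. Since $\mathcal W'$ satisfies the identities of $\mathbf A$, it satisfies $s\approx t$. So $\mathcal W'\subseteq\mathcal W$, and the result follows from Theorem \ref{main thm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{functor cor}]
The functor $F$ is a quotient of $V\mapsto\F_q[\Hom(U,V)]^{\oplus m}$ for some finite dimensional $U$ and some $m$, so we may assume that it is this functor. Let $X$ be the dual of $U$. The dual of $F(\F_q^n)$ is then the space of functions $X^n\to\F_q^m$.

For a subfunctor $G$, let $G^\perp_n$ be the annihilator of $G(\F_q^n)$. The maps $\wb\mapsto\wb\circ\pi$ are induced by linear maps between the spaces $\F_q^n$, so $G^\perp$ is closed under minors. It is thus a clonoid from $X$ to the vector space $\F_q^m$, which has the Mal'cev term $x-y+z$. Finally, $G^\perp\subseteq G'^\perp$ implies $G'\subseteq G$.
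\end{proof}

Applying Theorem \ref{main thm} to $\hX$ gives a stronger statement about $X$.

\begin{prop}
Under the hypotheses of Theorem \ref{main thm}, the down-sets in the poset of clonoids are also well-quasi-ordered by inclusion.
\end{prop}

\begin{proof}
If $\mathcal I$ is a directed down-set, then $T\mathcal I=\bigcup_{C\in\mathcal I}TC$ is a clonoid from $\hX$ to $\BB$. Suppose that $T\mathcal I\subseteq T\mathcal I'$, and let $C=\kappa_rC$ belong to $\mathcal I$. The finite set $(TC)_r$ lies in $TC'$ for a single $C'\in\mathcal I'$, and so $C\subseteq C'$ by property (d). Hence $\mathcal I\subseteq\mathcal I'$. By Theorem \ref{main thm} for $\hX$, the directed down-sets are well-quasi-ordered.

Every down-set of a well-quasi-ordered set is a finite union of directed down-sets. The claim now follows from Higman's lemma for finite sequences in a well-quasi-ordered set \cite{Hi}.
\end{proof}

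\begin{rem}
The edge term in Theorem \ref{main thm} is necessary when $|X|\geq2$. Without one, Sparks \cite{Sp} shows that there are uncountably many clonoids. The descending chain condition would force each clonoid $D$ to equal some $D^{[m]}$, and so would allow only countably many.
\end{rem}

We end with the simplest example that shows what $T$ adds.

\begin{ex}\label{Boolean ex}
Let $X=\{0,1\}$ and $\BB=(\Z/2,+)$. Let $O$ be the clonoid of all functions, and let $O^j\subset O$ consist of the polynomial functions of degree at most $j$. This filtration corresponds to the Krull filtration of $H^*(B\Z/2)$.

The clonoid $O$ is the union of the strictly increasing chain of the $O^j$, so it is not finitely generated. It agrees with $O^j$ through arity $j$. Thus condition (ii) of Lemma \ref{compact lem} fails if one takes $\Theta$ to be the identity.

Let $h:\hX\to\Z/2$ take the value $1$ only on the sequence consisting of the single syllable $(1,1)$. Then
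$$h\spe N=x_1x_2\cdots x_{2N}.$$
So $h$ lies in $(TO)_1$ but in no $(TO^j)_1$: one finite set distinguishes $O$ from all of the $O^j$ at once. Every nonconstant monomial is a minor of some $h\spe N$, and the constants lie in $\kappa_1O$. Hence $O=\kappa_1O$.
\end{ex}

\end{document}
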